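# Exact theory of unidirectional spin transport of a spin-orbit-coupled matter wave by a moving potential well

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transport of a Raman spin-orbit-coupled matter wave by a moving potential well. For a Dirac δ-well, Qin and Zhou found numerically that only one spin component is carried above a critical velocity. We solve this model for all parameters and obtain formulas for the transporting channels, their polarizations and the transported fractions. For well strength $V_0$, spin-orbit strength $k$ and Rabi frequency $\Omega$, the critical velocity is $(V_0^2/4k)[1-4\Omega^2/(V_0^2+4k^2)^2]^{1/2}$. The excited channel takes on the spin of the ground channel before it disappears, and the transported fraction falls continuously. Above the critical velocity the rejected spin leaks out at a finite rate, which we calculate for weak Raman coupling. We then remove the δ-well idealization. We give an explicit single-channel criterion for wells of finite width, and prove that the ground channel of any well moving at velocity $v$ has polarization of magnitude at least $2k|v|/\sqrt{4k^2v^2+\Omega^2}$. This bound is sharp. In one dimension it holds at every point, even with spin-independent mean-field interactions.

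## I. Introduction

Moving potential wells are a standard tool for delivering cold atoms from one part of an apparatus to another [1–3]. The simplest model is a δ-well that is suddenly set in motion. For spinless atoms it is exactly solvable, and the captured fraction does not depend on the direction of motion [4,5].

Raman-induced spin-orbit (SO) coupling [6] breaks Galilean invariance, so that motion acts on the spin. The superfluid critical velocity then depends on the reference frame [7], dipole motion drives the magnetization [8], and a moving barrier can act as a one-way spin switch [9].

Qin and Zhou [10] used this property to propose unidirectional spin transport with a moving δ-well. They found two comoving bound states, or transporting channels. One of them disappears above a critical velocity, and the other carries a spin selected by the direction of motion. Their energies, critical velocity and efficiencies were obtained numerically for one pair of SO and Rabi strengths, with the scattering states neglected. The well at rest had been analyzed at zero detuning in Refs. [11,12]. In Ref. [12] the critical Rabi frequency appears as a computed curve, and embedded bound states are argued to be absent.

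In this paper we solve the moving δ-well for all parameters. The solution uses the standard matrix Riccati equation for decaying waves, which here turns out to have a rational solution. We obtain the critical velocity, the polarizations and the efficiency in closed form, and we find how long the spin selection takes. We then show that the effect does not depend on the δ-well model: the loss of the second channel persists for wells of finite width, and the ground channel obeys a sharp polarization bound in every well. All results are analytical, and the few numbers quoted are direct evaluations of the formulas.

The paper is organized as follows. Section II defines the model. Section III gives the exact channels, and Sec. IV treats the efficiency and the dynamics. Wells of finite width are considered in Sec. V, and the polarization bound is proved in Sec. VI. Section VII is a summary.

## II. Model

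We set $\hbar=m=1$. A spin-1/2 atom in a moving, spin-independent well has the Hamiltonian $H_0(p)-V(x-vt)$, where $p=-i\partial_x$ and

$$H_0(p)=\tfrac12(p-k\sigma_z)^2+\tfrac12\Omega\sigma_x,\qquad k,\Omega>0. \tag{1}$$

Our $k$ is the $k_c$ of Ref. [10]. Writing the laboratory wave function as $e^{ivx-iv^2t/2}\psi(x-vt,t)$ gives $i\partial_t\psi=H_t\psi$, with [8,10]

$$H_t=H_\Delta(p)-V(x),\qquad H_\Delta=H_0-\tfrac12\Delta\sigma_z,\qquad \Delta=2kv. \tag{2}$$

A bare Raman detuning would simply add to $\Delta$. The map $\psi\to\sigma_x\bar\psi$, where the bar denotes complex conjugation, reverses $\Delta$ and exchanges the spins. We therefore take $v\ge0$.

In Secs. III and IV the well is $V=V_0\delta(x)$ with $V_0>0$. The atom is prepared in the ground state of the well at rest, and the motion starts suddenly at $t=0$. Let $C_j$ be the overlap of the comoving initial state with the normalized bound state $j$ of $H_t$, and let $P_j=\langle\sigma_z\rangle_j$. The time-averaged transported fractions are

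$$N_{t;\uparrow,\downarrow}=\tfrac12\sum_j|C_j|^2(1\pm P_j),\qquad N_t=\sum_j|C_j|^2. \tag{3}$$

## III. Transporting channels: exact bound states of the moving δ-well

We first find the decaying free waves. With $D=\partial_x-ik\sigma_z$, the free equation at energy $E$ is $D^2\psi=(\Omega\sigma_x-\Delta\sigma_z-2E)\psi$. We look for constant matrices $K_\pm$ such that $D\psi=\mp K_\pm\psi$ for $\pm x>0$. They must satisfy

$$K_\pm^2\pm ik[\sigma_z,K_\pm]=\Omega\sigma_x-\Delta\sigma_z-2E. \tag{4}$$

Comparing the coefficients of the Pauli matrices gives a one-parameter family of solutions,

$$K_\pm=\kappa(1+a\sigma_x-b\sigma_z)\pm ka\sigma_y,\qquad a=\frac{\Omega}{2(\kappa^2+k^2)},\qquad b=\frac{\Delta}{2\kappa^2}, \tag{5}$$

$$E(\kappa)=-\frac{\kappa^2}{2}-\frac{\Omega^2}{8(\kappa^2+k^2)}-\frac{\Delta^2}{8\kappa^2}. \tag{6}$$

The corresponding wave with value $\chi$ at the origin is

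$$\psi(x)=e^{-L_\pm|x|}\chi\quad(\pm x>0),\qquad L_\pm=K_\pm\mp ik\sigma_z. \tag{7}$$

Let $\rho=\sqrt{a^2+b^2}$, which decreases strictly to zero as $\kappa>0$ grows. Define $\kappa_*$ by $\rho(\kappa_*)=1$. This equation has no positive root only when $\Delta=0$ and $\Omega\le2k^2$, and we then put $\kappa_*=0$. Since

$$E'(\kappa)=-\kappa(1-\rho^2), \tag{8}$$

the function $E$ maps $(\kappa_*,\infty)$ one-to-one onto $(-\infty,E_*)$, where $E_*=E(\kappa_*)$.

For real $\kappa$ we have $L_-=\bar L_+$. The eigenvalues of $L_+$ are $\kappa\pm w$, with

$$w^2=(\kappa+ikb)^2-(\kappa^2+k^2)(1-\rho^2). \tag{9}$$

Squaring maps the line $\operatorname{Re}w=\kappa$ onto a parabola through $(\kappa+ikb)^2$. Subtracting a positive number moves this point inside the parabola, so $|\operatorname{Re}w|<\kappa$ for $\kappa>\kappa_*$. The two families in Eq. (7) then decay in opposite directions and span all four free solutions. At $\kappa=\kappa_*$, the matrix $L_+$ has a purely imaginary eigenvalue, which gives a plane wave. Thus $E_*$ is the bottom of the continuum, and Eq. (7) contains every decaying solution below it.

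The derivative jump of the wave (7) gives

$$(H_\Delta-E)\psi=\delta(x)M\chi,\qquad M=\tfrac12(K_++K_-)=\kappa(1+a\sigma_x-b\sigma_z). \tag{10}$$

A bound state therefore corresponds to $M\chi=V_0\chi$. The eigenvalues of $M$ are $\lambda_\pm=\kappa(1+y)$ with $y=\pm\rho$, and we choose its unit eigenvectors $\chi_\pm$ to be real. Put $\mu=k^2a^2/(\kappa^2+k^2)$, so that $0<\mu<\rho^2$. Differentiation gives $\kappa\rho\rho'=-2\rho^2+2\mu$, and hence

$$\frac{d\lambda_\pm}{d\kappa}=1-y+\frac{2\mu}{y}>1-\rho>0\qquad(\kappa>\kappa_*). \tag{11}$$

As $\kappa$ runs from $\kappa_*$ to infinity, $\lambda_-$ rises from $0$ to infinity and $\lambda_+$ rises from $2\kappa_*$ to infinity. There is consequently exactly one ground channel, given by $\kappa(1-\rho)=V_0$. An excited channel, given by $\kappa(1+\rho)=V_0$, exists if and only if $V_0>2\kappa_*$.

The last condition is the same as $\rho(V_0/2)<1$. The two-channel region is thus the interior of an ellipse,

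$$\frac{4\Delta^2}{V_0^4}+\frac{4\Omega^2}{(V_0^2+4k^2)^2}<1, \tag{12}$$

and the critical velocity is

$$\boxed{\,v_c=\frac{V_0^2}{4k}\sqrt{1-\frac{4\Omega^2}{(V_0^2+4k^2)^2}}\,.} \tag{13}$$

For $\Omega\ge2k^2+V_0^2/2$ there is only one channel at every velocity. This also gives the critical curve of Ref. [12] in closed form.

The channel energies follow from Eq. (6) together with

$$k^2v^2=\kappa^2\left[(\kappa-V_0)^2-\kappa^2a^2\right]. \tag{14}$$

Here $\kappa>V_0$ for the ground channel and $V_0/2<\kappa<V_0$ for the excited channel. In both cases $y=V_0/\kappa-1$.

For the parameters of Ref. [10], $k=V_0=1$ and $\Omega=0.2$, Eq. (13) gives $v_c=0.2492$. At $\Delta=0.1$ the roots are $\kappa=1.0684$ and $0.9265$, with energies $-0.5742$ and $-0.4334$. These agree with the values reported there.

No further channel is hidden in the continuum. For $E\ge E_*$, the real quartic $\det[H_\Delta(p)-E]$ has a real root, so it has at most one pair of nonreal roots $q,\bar q$. A normalizable eigenfunction would have to be $\xi e^{iqx}$ on one side and $\xi e^{i\bar qx}$ on the other, with the same $\xi\neq0$ by continuity. Subtracting $H_\Delta(\bar q)\xi=E\xi$ from $H_\Delta(q)\xi=E\xi$ gives

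$$(\operatorname{Re}q-k\sigma_z)\xi=0. \tag{15}$$

Then $\xi$ is a pure spin state along $z$, which cannot be an eigenvector of $H_\Delta(q)$ when $\Omega\neq0$.

We next calculate the norm and polarization of each channel. For two waves (7) with the same $\chi$ and energies $E_1,E_2$, Eq. (10) gives

$$\chi^T[M(E_1)-M(E_2)]\chi=(E_2-E_1)\langle\psi_2,\psi_1\rangle .$$

The squared norm of a channel with $|\chi|=1$ is therefore $\mathcal N=-d\lambda/dE$. By Eqs. (8) and (11),

$$\mathcal N=\frac{1-y+2\mu/y}{\kappa(1-y^2)}. \tag{16}$$

The Hellmann–Feynman theorem gives $P=-2\,dE/d\Delta$ along $\lambda=V_0$. At fixed $\kappa$ we have $\partial_\Delta E=-b/2$ and $\partial_\Delta\lambda=b/(2\kappa y)$, and so

$$P=b\,\frac{y+2\mu-1}{y(1-y)+2\mu}. \tag{17}$$

For the ground channel $y=-\rho$, and Eq. (17) gives $P_g>b/\rho>0$ when $v>0$.

For the excited channel, $P_e$ has the sign of $y+2\mu-1$. As $v$ increases to $v_c$, the root $\kappa$ decreases to $V_0/2$, because $\lambda_+$ increases with both $\kappa$ and $\Delta$. Both $y$ and $\mu$ then increase, and $y+2\mu-1$ ends at the positive value $2\mu$. Hence $P_e$ changes sign at most once, and it is always positive just below $v_c$. The two channels therefore have opposite polarizations, as described in Ref. [10], only on an initial range of velocities.

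## IV. Transportation

We begin by justifying Eq. (3). From Eq. (10), the free Green function is $G(x)=e^{-L_\pm|x|}M^{-1}$. The resolvent $\mathcal R(z)=(H_t-z)^{-1}$ has the kernel

$$\mathcal R(x,x')=G(x-x')+V_0\,G(x)M(M-V_0)^{-1}G(-x'). \tag{18}$$

The matrices $K_\pm$ are analytic in $z$ off $[E_*,\infty)$, since the half-line Dirichlet problems have no spectrum there. They are given by Eq. (5), with $\kappa(z)$ a branch of the inverse of Eq. (6).

All matrices entering Eq. (18) are thus built from algebraic functions of $z$. The kernel has locally bounded limits on the real axis outside a finite set, so the singular spectrum consists of eigenvalues only. By Sec. III these are the one or two channels. The rest of the wave is absolutely continuous and leaves every bounded comoving region as $t\to\infty$. Equation (3) is therefore the exact long-time result.

We now evaluate $C_j$ for $v>0$. The subscript $0$ refers to the ground state at rest. In terms of the laboratory momentum $p$, the unnormalized initial state and channel have Fourier transforms $V_0\hat G_0\chi_0$ and $V_0\hat G_j\chi_j$, where

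$$\hat G_0=[H_0(p)-E_0]^{-1},\qquad \hat G_j=[H_\Delta(p-v)-E_j]^{-1}.$$

Both matrices are real and symmetric. Because $H_\Delta(p-v)=H_0(p)-vp+v^2/2$, they satisfy

$$\hat G_j\hat G_0=\frac{\hat G_j-\hat G_0}{v(p-p_j)},\qquad p_j=\frac{E_0-E_j}{v}+\frac v2. \tag{19}$$

The overlap is $V_0^2\int\chi_j^T\hat G_j\hat G_0\chi_0\,dp/2\pi$, so it splits into two principal-value integrals.

The Fourier transform of $G$ is $\hat G=[(L_++ip)^{-1}+\text{c.c.}]M^{-1}$, and its first term is analytic in the lower half-plane. Hence

$$\mathrm{PV}\!\int\frac{dp}{2\pi}\,\frac{\hat G(p)}{p-p'}=\operatorname{Im}\!\left[(L_++ip')^{-1}\right]M^{-1}, \tag{20}$$

with the imaginary part taken entry by entry. Equation (4) is equivalent to the factorization $2[H_\Delta(p)-E]=(L_++ip)^\dagger(L_++ip)$. With $J=-i\sigma_y$, it gives

$$\operatorname{Im}(L_++ip)^{-1}=\tfrac12[H_\Delta(p)-E]^{-1}(kaJ+k\sigma_z-p).$$

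At $p=p_j$ the matrices $\hat G_0$ and $\hat G_j$ coincide. Using $M^{-1}\chi=\chi/V_0$ for both states, we obtain

$$C_j=\frac{V_0}{v\sqrt{\mathcal N_0\mathcal N_j}}\Big[\chi_0^T\Lambda_j^{-1}(ka_jJ+k\sigma_z-p_j+v)\chi_j-\chi_j^T\Lambda_j^{-1}(ka_0J+k\sigma_z-p_j)\chi_0\Big], \tag{21}$$

where $\Lambda_j=2[H_0(p_j)-E_0]$ is a positive $2\times2$ matrix.

Equations (3), (16), (17) and (21) give the whole spin-resolved efficiency curve. For the parameters of Ref. [10] at $v=0.05$, they yield $C_g^2\simeq0.852$ and $C_e^2\simeq0.147$. As $\Omega\to0$ at fixed $v$, each surviving channel carries $\frac12(1+v^2/4V_0^2)^{-2}$, which is half of the spinless result [4,5].

The formulas also explain the abrupt drop seen in Ref. [10]. As $v$ approaches $v_c>0$ from below, the bracket in Eq. (21) stays bounded and $y\to1$. By Eq. (16), $C_e^2$ contains the factor

$$\frac{1-y}{1-y+2\mu/y}\longrightarrow0. \tag{22}$$

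The transported fraction is therefore continuous at $v_c$. For weak Raman coupling, the factor (22) falls in the range $1-y=O(\Omega^2)$. Expanding Eq. (14) about $\kappa=V_0/2$ gives $v_c^2-v^2=O[(1-y)^2+\Omega^2(1-y)]$. The fall thus takes place in a velocity window of order $\Omega^4$, which is why it looks like a jump.

We finally ask how quickly the rejected spin is lost. Fix $v>V_0^2/4k$ and let $\Omega$ be small. At $\Omega=0$ the bound orbitals are

$$\phi_{\uparrow,\downarrow}=\sqrt{V_0}\,e^{\pm ikx-V_0|x|}\,|\!\uparrow,\downarrow\rangle .$$

The orbital $\phi_\downarrow$ has energy $e=(\Delta-V_0^2)/2$, which lies inside the spin-↑ continuum. Such a level becomes a resonance once the spins are coupled. A related resonance of an impurity in a quantum wire is treated in Ref. [13].

At $\Omega=0$ and $z=e+i0$ we have $M=\operatorname{diag}(-iQ,V_0)$, where $Q=\sqrt{4kv-V_0^2}$. The corresponding root is $\kappa_1=(V_0-iQ)/2$. Since $E'(\kappa_1)=iQV_0/\kappa_1\neq0$, the function $\kappa(z,\Omega)$ continues analytically to a neighborhood of $(e,0)$.

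The resonance is the nearby zero of $\det(M-V_0)=(\kappa-V_0)^2-\kappa^2(a^2+b^2)$. At $\Omega=0$ the $\kappa$-derivative of this function is $2iQ\bar\kappa_1/\kappa_1$, so the zero is simple. Expanding it in $\Omega^2$ and inserting the result in Eq. (6) gives

$$E_r=e+\frac{\Omega^2}{8}\,\frac{\kappa_1^3/\bar\kappa_1-k^2}{(\kappa_1^2+k^2)^2}+O(\Omega^4).$$

The decay rate $\Gamma=-2\operatorname{Im}E_r$ is

$$\Gamma=\frac{\Omega^2V_0^3\,(k+v)\sqrt{4kv-V_0^2}}{8k^2v\,[(v-k)^2+V_0^2]^2}+O(\Omega^4). \tag{23}$$

To show that this pole controls the dynamics at all times, we adapt the standard argument for metastable states [14]. The initial state differs by $O(\Omega)$ in norm from $u=e^{-ivx}(\phi_\uparrow-\phi_\downarrow)/\sqrt2$. Let $(f_1,f_2)$ be one of the pairs $(\phi_\downarrow,\phi_\downarrow)$, $(\phi_\downarrow,u)$ or $(u,\phi_\downarrow)$.

In a small fixed disk about $e$, the continued kernel (18) grows more slowly than these functions decay. Its only singularity there is the simple pole at $E_r$, so

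$$\langle f_1,\mathcal R(z)f_2\rangle=\frac{Z}{E_r-z}+h(z),$$

with $Z$ and $h$ analytic in $\Omega$. At $\Omega=0$, $\phi_\downarrow$ is an eigenvector, so $Z=\langle f_1,f_2\rangle$ and $h=0$. The corrections are $O(\Omega)$ in general. They are $O(\Omega^2)$ for the diagonal pair, whose matrix element is even in $\Omega$ by conjugation with $\sigma_z$.

Now apply Stone's formula on a fixed interval $I$ about $e$ inside the disk. The spectral density equals $\langle f_1,f_2\rangle$ times the normalized Lorentzian of $E_r$, plus a remainder. Because $\int_I dE/|E-E_r|=O(|\ln\Omega|)$, the remainder has $L^1$ norm $O(\Omega|\ln\Omega|)$, or $O(\Omega^2|\ln\Omega|)$ for the diagonal pair.

The Lorentzian has weight $O(\Omega^2)$ outside $I$. Normalization then leaves $\phi_\downarrow$ a spectral weight $O(\Omega^2|\ln\Omega|)$ outside $I$. By the Schwarz inequality, the mixed measure has total variation $O(\Omega|\ln\Omega|^{1/2})$ there. Taking the Fourier transform, we find

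$$\langle\phi_\downarrow,\psi(t)\rangle=\langle\phi_\downarrow,u\rangle e^{-iE_rt}+O(\Omega|\ln\Omega|)$$

uniformly for $t\ge0$. The orbital $\phi_\uparrow$ is within $O(\Omega)$ of the stationary ground channel. The populations of the two carried orbitals are therefore

$$n_\uparrow(t)=\frac{1}{2(1+v^2/4V_0^2)^2}+O(\Omega),\qquad n_\downarrow(t)=\frac{e^{-\Gamma t}}{2(1+v^2/4V_0^2)^2}+O(\Omega|\ln\Omega|), \tag{24}$$

uniformly for all $t\ge0$.

Exceeding $v_c$ is thus not enough to select one spin. The well must also travel farther than $v/\Gamma$, a length that diverges as $\Omega^{-2}$. For the supercritical example of Ref. [10], $v=0.4$, the leading term of Eq. (23) gives $\Gamma\simeq0.0073$. The rejected spin is carried for about $55$ times the length $1/V_0$ before its population falls by a factor $1/\mathrm e$.

## V. Wells of finite width

A focused laser beam has a finite waist. We now allow any $V\ge0$ with finite strength and mean half-width,

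$$V_0=\int V\,dx>0,\qquad \ell=\frac1{V_0}\int|x|\,V\,dx .$$

Let $v>0$, and let $n_{\rm ch}$ be the number of bound states below $E_*$. We follow the usual route to one-dimensional Bargmann bounds [15,16]: impose one linear constraint, then use the Birman–Schwinger principle. That principle bounds the number of levels below $E$ by $\int V(x)T(x)\,dx$, where $T$ is the spin trace of the free Green function at coinciding points.

Fix $E<E_*$ and impose $\chi_-^T\psi(0)=0$. This removes at most one level. The constrained free Green function is

$$G(x-x')-\lambda_-G(x)\chi_-\chi_-^TG(x')^\dagger ,$$

and its trace is

$$T(x)=\frac1{\lambda_+}+\frac{1-f(x)}{\lambda_-},\qquad f(x)=\big|e^{-L_\pm|x|}\chi_-\big|^2. \tag{25}$$

The function $f$ is even. To bound it, take $\operatorname{Re}w\ge0$ in Eq. (9) and put $w_0=\kappa\rho+ikb/\rho$. Then $(L_+-\kappa)^2=w^2$ and $\chi_-^T(L_+-\kappa)\chi_-=-w_0$. For $x>0$ this gives

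$$\chi_-^Te^{-L_+x}\chi_-=e^{(w-\kappa)x}\left[1+(w_0-w)\frac{1-e^{-2wx}}{2w}\right].$$

The last fraction has modulus at most $x$. Also, $0\le\kappa-\operatorname{Re}w\le\lambda_-+|w_0-w|$. Since $f$ is at least the squared modulus of the displayed quantity,

$$1-f(x)\le2|x|\,(\lambda_-+2|w_0-w|). \tag{26}$$

Direct calculation gives $w_0^2-w^2=k^2a^2(1-\rho^2)/\rho^2$. As $E\to E_*$, both $w$ and $w_0$ tend to $\kappa_*+ikb_*$, where a star denotes the value at $\kappa_*$. Since $\lambda_-=\kappa(1-\rho)$, it follows that $\limsup|w_0-w|/\lambda_-\le k^2a_*^2/\kappa_*^2$. Letting $E\to E_*$ in Eq. (25), we arrive at

$$\boxed{\,n_{\rm ch}\le1+\frac{V_0}{2\kappa_*}+2V_0\ell\left(1+\frac{2k^2a_*^2}{\kappa_*^2}\right).} \tag{27}$$

Lower bounds follow by using the waves (7) as trial functions. By Eq. (10), their expectation of $H_t-E$ is $\chi^\dagger M\chi-\int V|\psi|^2dx$. For $\chi=\chi_-$, Eq. (26) shows that this is negative near threshold. One channel therefore always exists.

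For general $\chi$, we have $d|\psi|^2/d|x|=-2\psi^\dagger K_\pm\psi$, and $\|K_\pm\|\le2\kappa_*+ka_*$ at threshold. Hence $|\psi|^2\ge[1-2(2\kappa_*+ka_*)|x|]\,|\chi|^2$ there. The whole two-dimensional trial space lies below the continuum, so that $n_{\rm ch}\ge2$, whenever

$$V_0\left[1-2(2\kappa_*+ka_*)\ell\right]>2\kappa_* . \tag{28}$$

At $\ell=0$, Eqs. (27) and (28) reproduce the exact boundary $V_0=2\kappa_*$. The function $\kappa_*(v)$ has a positive derivative for $v>0$. Hence, if $v_c>0$, a narrow well of any shape loses its second channel within $O(\ell)$ of the velocity (13).

A fully explicit criterion also follows. Since $b_*\le1$, we have $\kappa_*^2\ge kv$. Together with $a_*\le\Omega/(4k\kappa_*)$, this shows that there is exactly one channel below the continuum whenever

$$\frac{V_0}{2\sqrt{kv}}+\left(2+\frac{\Omega^2}{4k^2v^2}\right)V_0\ell<1. \tag{29}$$

Every well with $2V_0\ell<1$ satisfies this at high enough speed. The condition $2V_0\ell<1$ is the familiar one that guarantees a single spinless level [15,16].

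Specially designed wells can have bound states in the continuum [17], and these are not counted by $n_{\rm ch}$. They are absent in all wells of sufficiently short support, at fixed $k$, $\Omega$, $v$ and $V_0$. To see this, suppose that a sequence of wells with supports shrinking to the origin had embedded eigenvalues. These would be bounded, because all four momenta are real at high energy.

Outside the well, each eigenfunction would be $\xi e^{iqx}$ on the right and $\xi'e^{i\bar qx}$ on the left, with $|\xi|=1$. The transfer matrix across the well tends to that of the δ-well. A subsequence would therefore have limits with $\xi'=\xi$ and $\operatorname{Im}q=V_0>0$. This is the situation excluded by Eq. (15).

## VI. Spin polarization in an arbitrary well

It remains to show that the ground channel carries the selected spin. Let $v>0$, and let $V$ be any real spin-independent potential for which $H_t$ has a ground state. Transverse dimensions may be included.

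Write the ground state as $(\alpha u_\uparrow,\beta u_\downarrow)$, with normalized orbitals and $\alpha^2+\beta^2=1$. Neither component vanishes identically, because $\Omega\neq0$. Let $h_{\uparrow,\downarrow}=\frac12(p\mp k)^2-V$, including any transverse kinetic energy, and define

$$\varepsilon_s=\langle u_s,h_su_s\rangle,\qquad c=\operatorname{Re}\langle u_\uparrow,u_\downarrow\rangle,\qquad \eta=\varepsilon_\downarrow-\varepsilon_\uparrow .$$

For these fixed orbitals, $(\alpha,\beta)$ must be the lowest eigenvector of a real $2\times2$ matrix. The energy is therefore

$$E_g=\tfrac12(\varepsilon_\uparrow+\varepsilon_\downarrow)-\tfrac12\sqrt{(\Delta+\eta)^2+\Omega^2c^2}. \tag{30}$$

Complex conjugation exchanges $h_\uparrow$ and $h_\downarrow$. The trial orbitals $(\bar u_\downarrow,\bar u_\uparrow)$ thus give Eq. (30) with $\eta$ replaced by $-\eta$. That energy cannot be below $E_g$, so $\eta\ge0$.

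The lowest eigenvector has $\alpha^2-\beta^2=(\Delta+\eta)/\sqrt{(\Delta+\eta)^2+\Omega^2c^2}$. Since $|c|\le1$, we conclude that

$$\boxed{\,P_g\ge\frac{2kv}{\sqrt{4k^2v^2+\Omega^2}}\,.} \tag{31}$$

The bound is sharp for every $k$, $\Omega$ and $v$. For a δ-well with $V_0\to\infty$ we have $\kappa\to\infty$ and $\mu/\rho\to0$, so Eq. (17) tends to the right-hand side of Eq. (31).

In one dimension the bound also holds locally and with interactions. Let $\psi$ be a normalized minimizer of the Gross–Pitaevskii energy

$$\langle\psi,H_t\psi\rangle+\frac\gamma2\int|\psi|^4dx,$$

with $\gamma$ of either sign. The potential may be any locally integrable function plus isolated δ-terms.

First, $\psi$ has no zeros. If $\psi(x_0)=0$, reversing its sign for $x>x_0$ would give a second minimizer. Both would solve the Euler–Lagrange equation, and so both would have a continuous derivative at $x_0$. This forces $\psi'(x_0)=0$, and then $\psi\equiv0$.

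We can therefore introduce the density $n=|\psi|^2$ and the local spin direction $\psi^\dagger\boldsymbol\sigma\psi/n$, with polar angles $\theta$ and $\varphi$. With the current $j=\operatorname{Im}\psi^\dagger D\psi$, the energy density is

$$\frac{(\partial_x\sqrt n)^2}{2}+\frac{j^2}{2n}+\frac n8\left[\theta'^2+\sin^2\!\theta\,(\varphi'+2k)^2\right]+\frac n2\left(\Omega\sin\theta\cos\varphi-\Delta\cos\theta\right)-Vn+\frac{\gamma n^2}{2}. \tag{32}$$

In one dimension, any density and spin texture can be realized with $j=0$, by solving a first-order equation for the overall phase.

We now use a truncation of the kind familiar for sphere-valued variational problems. Define $\theta_0\in(0,\pi/2)$ by $\tan\theta_0=\Omega/\Delta$. Keep $n$ and $\varphi$ fixed, set $j=0$, and replace $\theta$ by

$$\min(\theta,\ \pi-\theta,\ \theta_0).$$

This is a Lipschitz map of the sphere that increases neither $|\theta'|$ nor $\sin\theta$. The kinetic terms in Eq. (32) do not increase, and the last two terms are unchanged.

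The remaining term decreases strictly wherever $\theta>\theta_0$. Reflecting $\theta>\pi/2$ into $\pi-\theta$ lowers $-\Delta\cos\theta$ and leaves $\sin\theta$ unchanged. On $(\theta_0,\pi/2]$, the $\theta$-derivative of $\Omega\sin\theta\cos\varphi-\Delta\cos\theta$ is at least $\Delta\sin\theta-\Omega\cos\theta>0$. A minimizer must therefore have $\theta\le\theta_0$ everywhere, that is,

$$\frac{|\psi_\uparrow(x)|^2-|\psi_\downarrow(x)|^2}{|\psi_\uparrow(x)|^2+|\psi_\downarrow(x)|^2}\ge\frac{2kv}{\sqrt{4k^2v^2+\Omega^2}}\qquad\text{for all }x. \tag{33}$$

The minority fraction is thus at most $\Omega^2/(16k^2v^2)$ at every point of the cloud, whatever the depth and shape of the well or the value of $\gamma$. For $k=1$, $\Omega=0.2$ and $v=0.4$, it is below 1.6%.

For $\gamma=0$, Eq. (33) also shows that the ground channel is nondegenerate at every $v\neq0$. Otherwise some combination of two ground states would have $\psi_\uparrow(0)=0$. The ground channel therefore crosses no other level at nonzero velocity, which supports the slow loading suggested in Ref. [10].

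## VII. Summary

We have solved the transport of an SO-coupled matter wave by a moving δ-well for all parameters. The two-channel region is an ellipse in the plane of detuning and Rabi frequency, and the critical velocity, polarizations and efficiency are given by Eqs. (13), (17) and (21). The excited channel takes on the spin of the ground channel before it disappears, and the efficiency is continuous at the critical velocity. For weak Raman coupling, the rejected spin leaves at the rate (23), which sets the transport distance needed for spin selection.

The effect extends beyond the δ-well. Wells of finite width have a single channel below the continuum under the explicit condition (29), and narrow wells lose their second channel close to the velocity (13). In every well the ground channel obeys the sharp polarization bound (31). In one dimension this bound holds pointwise and includes spin-independent mean-field interactions. The channel counts and capture amplitudes apply to noninteracting atoms, and their extension to interacting clouds remains open.
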